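\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amsfonts,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\AD{\mathsf{AD}}
\def\ZF{\mathsf{ZF}}
\def\ZFC{\mathsf{ZFC}}
\newcommand{\uh}{{\upharpoonright}}
\let\term\emph

\begin{document}

\title[Invariant solutions to K\"onig's lemma and Ramsey's theorem]{Martin's conjecture for solutions to K\"onig's lemma and Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin's conjecture predicts that the low basis theorem and Seetapun's theorem have no degree invariant versions. We prove this, with no assumption of uniformity or monotonicity. An increasing Turing invariant function solves weak K\"onig's lemma on a cone exactly when it is above the jump, and solves Ramsey's theorem for $n$-tuples ($n \ge 2$) exactly when it is above the $n^{\text{th}}$ jump. The main step is a reduction to continuous functions in which the values of the invariant function compute the modulus of continuity.
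\end{abstract}

\maketitle

\section{Introduction}

Part 2 of Martin's conjecture says that, under the Axiom of Determinacy, the only increasing Turing invariant functions are the iterates of the jump. It is known when the function is assumed to be uniformly invariant \cite{lachlan,steel}, or Borel and order-preserving \cite{slamansteel}. At the finite levels, the known results give the following picture.

\begin{theorem}[$\ZF + \AD$; Steel, Slaman and Steel]
\label{thm-old}
Let $f \colon 2^\omega \to 2^\omega$ be increasing and either uniformly invariant or order-preserving. For each $n$, either $f(x) \ge_T x^{(n)}$ on a cone or there is some $m < n$ such that $f(x) \equiv_T x^{(m)}$ on a cone.
\end{theorem}

Without the extra hypotheses, the conjecture can be tested against the classical constructions of intermediate degrees: it predicts that none of them can be carried out invariantly. For Post's problem, this is a well-known question of Sacks. This paper is about the other main source of intermediate degrees, the basis theorems. By the low basis theorem \cite{jockuschsoare}, every real $x$ is computable from a real which is low over $x$ and computes a path through every infinite $x$-computable binary tree. By Seetapun's theorem \cite{seetapun}, every $x$-computable coloring of pairs has an infinite homogeneous set $H$ such that $x \oplus H$ does not compute $x'$. Is there an invariant way to pass from $x$ to an oracle which solves all of these instances but does not compute $x'$?

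As far as we know, this has been open even for Borel functions. The closest general result is due to Downey and Shore \cite{downeyshore}: an invariant function strictly between the identity and the jump must be low$_2$ or high$_2$ on a cone. That leaves room for an invariant low basis theorem. We show that the answer is no, and that the oracle needed is exactly the one that Martin's conjecture predicts.

\begin{theorem}[$\ZF + \AD$]
\label{thm-main}
Let $f \colon 2^\omega \to 2^\omega$ be a Turing invariant function such that $f(x) \ge_T x$ for all $x$.
\begin{enumerate}[(1)]
\item On a cone, $f(x)$ computes a path through every infinite $x$-computable binary tree if and only if $f(x) \ge_T x'$.
\item On a cone, $f(x)$ computes an infinite ascending or descending sequence in every $x$-computable linear order on $\omega$ if and only if $f(x) \ge_T x'$.
\item Let $n \ge 2$. On a cone, $f(x)$ computes an infinite homogeneous set for every $x$-computable coloring $c \colon [\omega]^n \to 2$ if and only if $f(x) \ge_T x^{(n)}$.
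\end{enumerate}
\end{theorem}

We have four comments on the theorem and its proof. First, the bound in (3) is well beyond what can be coded into an instance of Ramsey's theorem. Jockusch \cite{jockusch} found a computable coloring of $n$-tuples whose homogeneous sets all compute $0^{(n-2)}$, and no more than this can be coded \cite{seetapun,cjs}. Invariance accounts for two further jumps. The same proof also gives results about cohesive sets and thin sets (Corollary \ref{cor-more}).

Second, our strategy resembles in outline the one that Lutz \cite{lutz} used for regressive functions on the hyperarithmetic degrees: replace an arbitrary invariant function by a continuous one, and then give a coding argument that depends on continuity. In his setting, the domain can be moved up by a transfinite jump without changing the degree, and $f$ becomes computable on a pointed perfect tree. That move is not available in the Turing degrees, where we pass to a random extension. There $f$ is nearly continuous for trivial reasons. The point is that \emph{the values of $f$ compute the continuous approximations}, and the coding argument then places the jump in their modulus of continuity.

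Third, the proof of this last fact borrows an idea from Steifer's recent proof that Turing equivalence is not universal \cite{steifer}. He guesses the reductions between values of $f$ from a finite table and corrects the mistakes by a recursive majority vote, in order to show that $f(b \oplus v)$ computes $b$ for most $v$ when $f$ is Borel and countable-to-one. For an increasing function that conclusion is automatic, but we show that the same kind of vote can be used to estimate the distribution of $f$.

Fourth, Theorem \ref{thm-main} settles only special cases of part 2 of Martin's conjecture. Our coding arguments need a problem in which a blind guess is wrong with some fixed positive probability. They say nothing about problems that a random oracle can solve, such as computing a diagonally noncomputable function, and they do not address Post's problem.

\section{Preliminaries}

This section fixes terminology and collects some standard facts. We identify subsets of $\omega$ with their characteristic functions, and we fix a computable pairing function such that $\langle t, s\rangle \ge \max(t,s)$.

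\subsection{Background on Martin's Conjecture}

A function $f \colon 2^\omega \to 2^\omega$ is \term{Turing invariant} if $x \equiv_T y$ implies $f(x) \equiv_T f(y)$, and \term{increasing} if $f(x) \ge_T x$ for all $x$. It is \term{order-preserving} if $x \le_T y$ implies $f(x) \le_T f(y)$. It is \term{uniformly invariant} if indices witnessing $f(x) \equiv_T f(y)$ can be chosen as a function of indices witnessing $x \equiv_T y$. A \term{cone} is a set of the form $\{x \mid x \ge_T b\}$.

We write $\lambda$ for Lebesgue measure on $2^\omega$. The Axiom of Determinacy implies countable choice for reals, which we use freely. Beyond that, we need only two of its consequences.

\begin{theorem}[$\ZF + \AD$; Martin \cite{martin68}]
\label{thm-cone}
A set of reals which is closed under Turing equivalence and meets every cone contains a cone.
\end{theorem}

\begin{theorem}[$\ZF + \AD$; Mycielski and \'Swierczkowski \cite{mycielski}]
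\label{thm-lm}
Every subset of $2^\omega$ is Lebesgue measurable.
\end{theorem}

\subsection{Background on Trees, Orders and Colorings}

An infinite set $H \subseteq \omega$ is
\begin{itemize}
\item \term{homogeneous} for a coloring $c \colon [\omega]^n \to 2$ if $c$ is constant on $[H]^n$,
\item \term{thin} for a coloring $c \colon [\omega]^2 \to \omega$ if $c$ omits some color on $[H]^2$,
\item \term{monotone} for a linear order $\prec$ on $\omega$ if $\prec$ agrees on $H$ with the usual order or with its reverse,
\item \term{homogeneous} for a tree $T \subseteq 2^{<\omega}$ if some path through $T$ is constant on $H$.
\end{itemize}
The last notion is due to Flood \cite{flood}. By compactness, it is an arithmetic property of $H$ and $T$. Every path through $T$ computes a homogeneous set for $T$. Also, an oracle computes a monotone set if and only if it computes an infinite ascending or descending sequence.

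The next lemma supplies the easy directions of Theorem \ref{thm-main}.

\begin{lemma}
\label{lemma-upper}
For every $x$, the jump $x'$ computes a path through each infinite $x$-computable binary tree and a monotone set for each $x$-computable linear order on $\omega$. Also, $x^{(n)}$ computes a homogeneous set for each $x$-computable $c \colon [\omega]^n \to 2$.
\end{lemma}

\begin{proof}
For trees, take the leftmost path. For a linear order, use $x'$ to search for the least element, then the least remaining element, and so on. If every search succeeds, this gives an ascending sequence. Otherwise some cofinite set has no least element, and then $x$ computes a descending sequence. For colorings, there is always a $\Pi^0_n(x)$ homogeneous set \cite{jockusch}.
\end{proof}

We will handle Ramsey's theorem by way of homogeneous sets for trees. The following reduction combines arguments of Jockusch \cite{jockusch} and Flood \cite{flood}.

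\begin{lemma}
\label{lemma-ramsey}
Let $n \ge 2$ and let $T \le_T x^{(n-1)}$ be an infinite binary tree. There is an $x$-computable coloring $c \colon [\omega]^n \to 2$ all of whose homogeneous sets are homogeneous for $T$.
\end{lemma}

\begin{proof}
By the limit lemma, $T$ is the pointwise limit of an $x^{(n-2)}$-computable sequence of sets of strings $T_s$. Consider the strings of length at most $s$ all of whose nonempty initial segments are in $T_s$, and let $\sigma_s$ be the leftmost one of maximal length. For each $\ell$ and all sufficiently large $s$, we have $|\sigma_s| \ge \ell$ and $\sigma_s \uh \ell \in T$.

Let $d(i,s) = \sigma_s(i)$ if $i < |\sigma_s|$, and let $d(i,s) = 0$ otherwise. Applying the limit lemma $n-2$ more times gives an $x$-computable $c$ such that
\[
d(i,s) = \lim_{s_1} \cdots \lim_{s_{n-2}} c(i,s,s_1,\dots,s_{n-2}).
\]
Suppose $H$ is homogeneous for $c$ with color $b$. Taking the limits along $H$ shows that $d(i,s) = b$ whenever $i < s$ are in $H$. So for each $\ell$ and all large $s \in H$, the string $\sigma_s \uh \ell$ is in $T$ and takes the value $b$ at every $i \in H$ below $\ell$. By compactness, some path through $T$ takes the value $b$ throughout $H$.
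\end{proof}

\subsection{Measure Lemmas}

We use two elementary facts without proof. The first is Kolmogorov's zero-one law: a measurable set which is closed under finite changes has measure $0$ or $1$. The second is that a measurable function from $2^\omega$ to a countable set agrees, off a set of arbitrarily small measure, with a function that depends on only finitely many bits.

We also need to know the jumps of a typical real. The following is the relativized form of a theorem of Sacks and Stillwell \cite{stillwell}; see also \cite{kautz}.

\begin{lemma}
\label{lemma-jumps}
For every $z$ and $n$, almost every $w$ satisfies $(z \oplus w)^{(n)} \equiv_T z^{(n)} \oplus w$.
\end{lemma}

Finally, we need a finite set of reals in the degree of $v$ which behaves like a random sample. If $S$ is a finite set of maps from $2^\omega$ to itself and $B \subseteq 2^\omega$, let
\[
M_B(v) = \frac{|\{s \in S \mid sv \in B\}|}{|S|}.
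\]

\begin{lemma}
\label{lemma-gap}
For every $\eta > 0$ there is a finite set $S$ of maps $2^\omega \to 2^\omega$, each given by a computable permutation of the coordinates, such that for all measurable $B$ and all $\theta > 0$,
\[
\lambda\{v \mid |M_B(v) - \lambda(B)| \ge \theta\} \le \frac{\eta\,\lambda(B)}{\theta^2}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the free group on $d \ge 2/\eta$ generators. Identify $\Gamma$ computably with $\omega$, let it act on $2^\Gamma$ by the shift, and let $S$ consist of the generators and their inverses. The functions $v \mapsto (-1)^{\sum_{i \in A} v(i)}$, for $A \subseteq \Gamma$ finite and nonempty, form an orthonormal basis for the mean zero part of $L^2(\lambda)$. Since $\Gamma$ is torsion-free, it permutes this basis freely. So the mean zero part is a direct sum of copies of the regular representation.

By Kesten's theorem \cite{kesten}, averaging over $S$ has norm $\sqrt{2d-1}/d$ on the regular representation. Hence $M_B$, which has mean $\lambda(B)$, has variance at most $(2/d)\lambda(B) \le \eta\lambda(B)$. Now apply Chebyshev's inequality.
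\end{proof}

\subsection{True Stages}
\label{section-true}

Given a real $Y$, fix a $Y$-computable enumeration $a_0, a_1, \dots$ of $Y'$ without repetitions. Following Dekker \cite{dekker}, call $t$ a \term{true stage} if $a_s > a_t$ for all $s > t$. Say that $t$ \term{looks true at $u$} if $a_s > a_t$ whenever $t < s \le u$. Every $j$ has a true stage at or above it, and we write $j^+$ for the least one. It is the $t \ge j$ which minimizes $a_t$.

\begin{lemma}
\label{lemma-true}
Suppose $y \ge_T Y$ computes a function $g$ such that for each $k$ there is a true stage in $[k, g(k)]$. Then $y \ge_T Y'$.
\end{lemma}

\begin{proof}
Given $n$, search for a $k$ such that $a_t > n$ for all $t \in [k, g(k)]$. There is one because $a_t \to \infty$. Since this interval contains a true stage, $a_t > n$ for all $t \ge k$. So $n \in Y'$ if and only if $n = a_t$ for some $t < k$.
\end{proof}

\section{Proof of the Main Theorem}

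We begin with a comparison. Lutz's proof in \cite{lutz} runs as follows.
\begin{itemize}
\item Use determinacy to fix a single index, so that $f$ is equivalent to a computable function on a pointed perfect tree.
\item Bound the number of jumps needed to pass between the values of $f$ at different representatives of one degree.
\item Use continuity to code $x$ into finitely many of those values.
\end{itemize}
We will work with reals of the form $z \oplus v$, where $z$ is fixed and $v$ is random, in place of paths through a pointed tree. Our outline is this.
\begin{itemize}
\item Use countable additivity to fix the indices which pass between the values of $f$ at finitely many representatives, except on a set of small measure.
\item Iterate those reductions, with error correction, to show that a typical value of $f$ computes continuous approximations to anything that $f$ computes.
\item Build an instance whose solutions depend on bits of $v$ located at the stages when numbers enter $z'$. A continuous approximation to a solution must read those bits, and so reveals $z'$.
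\end{itemize}

In the next three subsections, $f$ is an increasing Turing invariant function, $z$ is a real, and
\[
F(v) = f(z \oplus v).
\]
We assume that $F$ is measurable, but make no other use of determinacy. Note that $F(v) \ge_T v$ and that $F$ is Turing invariant.

\subsection{Replacing $f$ with continuous functions}

Here is the sense in which we will make $f$ continuous.

\begin{definition}
Let $h \colon 2^\omega \to 2^\omega$ be measurable. A \term{guess} is a triple $\kappa = (\ell, u, G)$ where $u \ge \ell$ and $G \colon 2^u \to 2^\ell$. Its \term{error set} is
\[
E_\kappa = \{v \mid G(v \uh u) \ne h(v) \uh \ell\}.
\]
An \term{$\varepsilon$-approximation to $h$} is a sequence of guesses $(\ell, u_\ell, G_\ell)$, one for each $\ell \in \omega$, all of whose error sets have measure less than $\varepsilon$.
\end{definition}

Every measurable function has $\varepsilon$-approximations, but in general they are much harder to compute than the values of the function. Invariance removes this difficulty.

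\begin{lemma}
\label{lemma-continuous}
Suppose $h$ is measurable and $h(v) \le_T F(v)$ for all $v$. Let $\varepsilon \in (0,1)$ be rational. Then for almost every $w$, $F(w)$ computes an $\varepsilon$-approximation to $h$.
\end{lemma}

\begin{proof}
Call a guess $\kappa$ \term{good} if $\lambda(E_\kappa) \le \varepsilon/4$ and \term{bad} if $\lambda(E_\kappa) \ge \varepsilon$. For each $\ell$ there is a good guess with first coordinate $\ell$. So it is enough for $F(w)$ to enumerate a set of guesses which contains all the good ones and none of the bad ones. We will show that this happens for a set of $w$ of measure at least $3/4$. The set of $w$ for which it happens is measurable and closed under finite changes, so the lemma then follows from the zero-one law.

Take $S$ from Lemma \ref{lemma-gap} with $\eta = \varepsilon^2/256$, and call the reals $sv$, for $s \in S$, the \term{neighbors} of $v$. Let
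\[
D(v) = v \oplus h(v) \oplus F(v).
\]
Then $D(v) \equiv_T F(v)$, so $D(sv) \equiv_T D(v)$ for each $s \in S$.

\medskip\noindent\textbf{Fixing the reductions.}
Let $e(v)$ be the least index of a reduction of $\bigoplus_{s \in S} D(sv)$ to $D(v)$. This function is measurable. So, off a set $U$ of measure at most $1/16$, it agrees with a function of some fixed finite initial segment of $v$. That initial segment can be read from $D(v)$. Thus there are Turing functionals $Q_s$, for $s \in S$, such that
\[
Q_s(D(v)) = D(sv) \quad\text{for all } v \notin U.
\]
When $v \in U$, the computation $Q_s(D(v))$ may be wrong or partial.

\medskip\noindent\textbf{Testing a guess.}
For each $i$ and each guess $\kappa = (\ell,u,G)$ we define an oracle program $P_{i,\kappa}$, uniformly in $i$ and $\kappa$. We say that it \term{accepts} if it halts. Given an oracle $y$, the programs act as follows.
\begin{itemize}
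\item The program $P_{0,\kappa}$ treats each $Q_s(y)$ as a join of three reals. In parallel for all $s \in S$, it reads the first $u$ bits of the first real and the first $\ell$ bits of the second, and checks that $G$ sends the former to the latter. It halts once more than $(1-\varepsilon/2)|S|$ of these checks have succeeded.
\item The program $P_{i+1,\kappa}$ runs one copy of $P_{i,\kappa}$ for each $s \in S$, in parallel, using $Q_s(y)$ to answer the oracle queries of that copy. It halts once more than half of the copies have halted.
\end{itemize}
Say that $P_{i,\kappa}$ \term{errs at $v$} if, with oracle $D(v)$, either it accepts and $\kappa$ is bad, or it fails to accept and $\kappa$ is good. Two observations follow from the definitions.
\begin{enumerate}[(a)]
\item If $v \notin U$, then $P_{0,\kappa}$ accepts with oracle $D(v)$ exactly when $M_{E_\kappa}(v) < \varepsilon/2$. So if it errs at $v$, then $v$ belongs to the set
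\[
B_\kappa = \{v \mid |M_{E_\kappa}(v) - \lambda(E_\kappa)| \ge \varepsilon/4\}.
\]
By Lemma \ref{lemma-gap}, $\lambda(B_\kappa) \le 16\eta/\varepsilon^2 = 1/16$.
\item If $v \notin U$ and $P_{i,\kappa}$ errs at $sv$ for fewer than half of the $s \in S$, then $P_{i+1,\kappa}$ does not err at $v$.
\end{enumerate}

\medskip\noindent\textbf{Testing all guesses at once.}
Let $\kappa_0, \kappa_1, \dots$ be a computable list of all guesses. We will test $\kappa_i$ with the program $P_{i,\kappa_i}$. The bookkeeping which shows that this works is Steifer's \cite{steifer}. Define
\[
Z_{m,n} = \{v \mid P_{i,\kappa_{m+i}} \text{ errs at } v \text{ for some } i < n\}.
\]
We claim that $\lambda(Z_{m,n}) \le 1/4$ for all $m$ and $n$. The proof is by induction on $n$, for all $m$ simultaneously, and the case $n = 0$ is trivial.

Suppose that $v \notin U \cup B_{\kappa_m}$ and that fewer than half of the neighbors of $v$ are in $Z_{m+1,n}$. By (a), $P_{0,\kappa_m}$ does not err at $v$. By (b), neither does $P_{i+1,\kappa_{m+1+i}}$ for any $i < n$. Therefore
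\[
Z_{m,n+1} \subseteq U \cup B_{\kappa_m} \cup \{v \mid M_{Z_{m+1,n}}(v) \ge 1/2\}.
\]
By induction, $\lambda(Z_{m+1,n}) \le 1/4$. So Lemma \ref{lemma-gap}, with $\theta = 1/4$, bounds the measure of the last set by $4\eta \le 1/8$. Hence $\lambda(Z_{m,n+1}) \le 1/16 + 1/16 + 1/8 = 1/4$, which proves the claim.

The sets $Z_{0,n}$ increase with $n$, so their union has measure at most $1/4$. For any $w$ outside this union, the set
\[
\{\kappa_i \mid P_{i,\kappa_i} \text{ accepts with oracle } D(w)\}
\]
is computably enumerable in $F(w)$, contains every good guess and contains no bad guess.
\end{proof}

\subsection{Coding argument for trees}

We now put the approximations to use. The tree below links each position to the next by a random bit, but only after the position has been seen not to be a true stage. To place two numbers in a homogeneous set, one must either read all the links between them or know that some link will never appear.

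\begin{lemma}
\label{lemma-trees}
Let $Y$ be a real. Suppose that for almost every $v$, $F(v)$ computes $Y$ and computes a homogeneous set for every infinite $(Y \oplus v)$-computable binary tree. Then $F(w) \ge_T Y'$ for almost every $w$.
\end{lemma}

\begin{proof}
We use the notation of section \ref{section-true}. If $t$ is not a true stage, let $s(t)$ be the least $s > t$ such that $a_s < a_t$. Let $C_v$ be the set of $X \in 2^\omega$ such that
\[
X(t+1) \equiv X(t) + v(\langle t, s(t)\rangle) \pmod 2
\]
for every $t$ which is not true. This class is nonempty, since $X$ can be defined one bit at a time. It is a $\Pi^0_1(Y \oplus v)$ class, uniformly in $v$, so it is the set of paths through a tree $T_v$ which is uniformly computable from $Y \oplus v$.

Let $h(v)$ be the homogeneous set for $T_v$ that $F(v)$ computes with the least index, or $\emptyset$ if there is none. Then $h$ is measurable, and $h(v)$ is infinite for almost every $v$. If $j < j'$ are in $h(v)$ and there is no true stage in $[j,j')$, then
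\begin{equation}
\label{eq-parity}
\sum_{j \le t < j'} v(\langle t, s(t)\rangle) \text{ is even.}
\end{equation}
By Lemma \ref{lemma-continuous}, for almost every $w$, $F(w)$ computes both $Y$ and a $\frac{1}{10}$-approximation $(\ell, u_\ell, G_\ell)_{\ell \in \omega}$ to $h$. Fix such a $w$. By Lemma \ref{lemma-true}, it suffices to show that, given $k$, $F(w)$ can find an $\ell$ such that $[k,\ell]$ contains a true stage.

\medskip\noindent\textbf{The search.}
Regard each $G_\ell(\sigma)$ as a subset of $\ell$. Call $\sigma \in 2^{u_\ell}$ \term{committed} if $G_\ell(\sigma)$ has elements $j < j'$ such that $j \ge k$ and some $t \in [j,j')$ looks true at $u_\ell$. Search for an $\ell$ such that more than $4/5$ of the strings in $2^{u_\ell}$ are committed. This search is computable from $F(w)$.

To see that it halts, note that for almost every $v$, the set $h(v)$ has elements $j' > j \ge k$ with a true stage in $[j,j')$. If $\ell$ is large enough, then such a pair occurs below $\ell$ for a set of $v$ of measure greater than $9/10$. If $v$ is in this set and outside the error set of $G_\ell$, then $v \uh u_\ell$ is committed. So more than $4/5$ of the strings are committed.

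\medskip\noindent\textbf{The verification.}
Let $\ell$ be the number found, and suppose for contradiction that $[k,\ell]$ contains no true stage. Let $\sigma$ be committed, as witnessed by $j$, $j'$ and $t$. Then $t$ looks true at $u_\ell$ but is not true, so $\langle t, s(t)\rangle \ge s(t) > u_\ell$. Thus the sum in \eqref{eq-parity}, whose terms are distinct bits of $v$, includes a bit which is not determined by $\sigma$. It is therefore odd for exactly half of the $v$ extending $\sigma$.

For each such $v$, the numbers $j$ and $j'$ are not both in $h(v)$, and so $G_\ell(\sigma) \ne h(v) \uh \ell$. Summing over the committed strings shows that the error set of $G_\ell$ has measure greater than $2/5$. This is a contradiction.
\end{proof}

\subsection{Coding argument for linear orders}

For linear orders we use a different instance. It costs nothing extra to treat thin sets at the same time.

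\begin{lemma}
\label{lemma-orders}
Let $Y$ be a real. Suppose that for almost every $v$, $F(v)$ computes $Y$ and at least one of the following holds.
\begin{itemize}
\item $F(v)$ computes a monotone set for every $(Y \oplus v)$-computable linear order on $\omega$.
\item $F(v)$ computes a thin set for every $(Y \oplus v)$-computable $c \colon [\omega]^2 \to \omega$.
\end{itemize}
Then $F(w) \ge_T Y'$ for almost every $w$.
\end{lemma}

\begin{proof}
Let $\xi_t(v)$ be the least $i < t$ such that $v(\langle t,i\rangle) = 1$, or $t$ if there is none. It depends only on bits of $v$ at positions $t$ and above, and it takes each value $\gamma < t$ with probability $2^{-\gamma-1}$. For $i < j$, let $b(i,j)$ be the $t \in [i,j]$ which minimizes $a_t$, and define
\[
c_v(i,j) = \xi_{b(i,j)}(v).
\]
This coloring is computable from $Y \oplus v$, and $c_v(i,j) = \xi_{i^+}(v)$ for all sufficiently large $j$.

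If $i < j < k$ then $b(i,k)$ is one of $b(i,j)$ and $b(j,k)$, so $c_v(i,k)$ is one of $c_v(i,j)$ and $c_v(j,k)$. It follows that we get a linear order by declaring, for $i < j$, that $i \prec j$ if $c_v(i,j) = 0$ and that $j \prec i$ otherwise. On a monotone set for $\prec$, the coloring $c_v$ omits either $0$ or $1$. So under either hypothesis, $F(v)$ computes a thin set for $c_v$.

By countable additivity, there are a color $\gamma$ and a rational $p > 0$ such that, for a set of $v$ of measure at least $p$, $F(v)$ computes an infinite set on which $c_v$ omits $\gamma$. Let $h(v)$ be the set of this kind that $F(v)$ computes with the least index, or $\emptyset$ if there is none. Then $h$ is measurable and
\begin{equation}
\label{eq-omit}
j \in h(v) \implies \xi_{j^+}(v) \ne \gamma.
\end{equation}
Let $\varepsilon = p\,2^{-\gamma-2}$. By Lemma \ref{lemma-continuous}, for almost every $w$, $F(w)$ computes both $Y$ and an $\varepsilon$-approximation $(\ell,u_\ell,G_\ell)_{\ell \in \omega}$ to $h$. Fix such a $w$, and let $k$ be given.

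\medskip\noindent\textbf{The search.}
This time, call $\sigma \in 2^{u_\ell}$ \term{committed} if $G_\ell(\sigma)$ has an element which is at least $k$. Search for an $\ell > \gamma$ such that the proportion of committed strings in $2^{u_\ell}$ is at least $p/2$. For large $\ell$, the set of $v$ such that $h(v)$ meets $[k,\ell)$ has measure greater than $3p/4$. Since $\varepsilon \le p/4$, the search halts.

\medskip\noindent\textbf{The verification.}
We claim that $[k,u_\ell]$ contains a true stage, which is enough by Lemma \ref{lemma-true}. Suppose not, and let $t = k^+$. Then $t > u_\ell \ge \ell > \gamma$, and $j^+ = t$ for all $j \in [k,\ell)$. So $\xi_t(v)$ is independent of $v \uh u_\ell$ and equals $\gamma$ with probability $2^{-\gamma-1}$.

By \eqref{eq-omit}, if $v \uh u_\ell$ is committed and $\xi_t(v) = \gamma$, then $v$ is in the error set of $G_\ell$. This set therefore has measure at least $(p/2)2^{-\gamma-1} = \varepsilon$, which is a contradiction.
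\end{proof}

\subsection{Passing to a cone}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm-main}]
The ``if'' directions are Lemma \ref{lemma-upper}. For the converses, put $n = 1$ in cases (1) and (2). In each case, the set of $x$ such that $f(x)$ solves all $x$-computable instances is closed under Turing equivalence. If it is disjoint from a cone, there is nothing to prove. So by Theorem \ref{thm-cone} we may assume that it contains a cone.

Let $z$ be any element of this cone and let $F(v) = f(z \oplus v)$, which is measurable by Theorem \ref{thm-lm}. We claim that
\begin{equation}
\label{eq-typical}
F(w) \ge_T z^{(n)} \quad\text{for almost every } w.
\end{equation}
In case (1), this is Lemma \ref{lemma-trees} with $Y = z$, since a path through a tree computes a homogeneous set for it. In case (2), it is Lemma \ref{lemma-orders} with $Y = z$.

In case (3), we show by induction on $m \le n$ that $F(w) \ge_T z^{(m)}$ for almost every $w$. For $m = 0$ this holds because $f$ is increasing. Suppose it holds for some $m < n$. Every tree computable from $z^{(m)} \oplus v$ is computable from $(z \oplus v)^{(n-1)}$. By Lemma \ref{lemma-ramsey}, $F(v)$ computes a homogeneous set for each infinite tree of this kind. So Lemma \ref{lemma-trees}, with $Y = z^{(m)}$, gives the statement for $m+1$. This proves \eqref{eq-typical}.

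Since $F(w)$ also computes $w$, Lemma \ref{lemma-jumps} now shows that
\[
f(z \oplus w) \ge_T z^{(n)} \oplus w \equiv_T (z \oplus w)^{(n)}
\]
for almost every $w$. We can take $z$ above any given real, so the set $\{x \mid f(x) \ge_T x^{(n)}\}$ meets every cone. It is closed under Turing equivalence, and so it contains a cone.
\end{proof}

The same lemmas apply to two more problems. An infinite set is \term{cohesive} for a sequence of sets if it is almost contained in, or almost disjoint from, each set in the sequence. Jockusch and Stephan \cite{jockuschstephan} showed that a real $y \ge_T x$ computes a cohesive set for every uniformly $x$-computable sequence if and only if $y'$ computes a path through every infinite $x'$-computable binary tree. Such a $y$ need not be high over $x$, but an invariant one must be.

\begin{corollary}[$\ZF + \AD$]
\label{cor-more}
Let $f$ be increasing and Turing invariant.
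\begin{enumerate}[(1)]
\item If, on a cone, $f(x)$ computes a thin set for every $x$-computable $c \colon [\omega]^2 \to \omega$, then $f(x) \ge_T x'$ on a cone.
\item On a cone, $f(x)$ computes a cohesive set for every uniformly $x$-computable sequence of sets if and only if $f(x)' \ge_T x''$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), repeat the proof of Theorem \ref{thm-main}(2), using the second alternative in Lemma \ref{lemma-orders}.

For (2), the ``if'' direction follows from the theorem of Jockusch and Stephan and Lemma \ref{lemma-upper}. For the converse, we may again assume that $f(x)$ computes the cohesive sets for all $x$ in a cone. Let $z$ be in this cone. The function $x \mapsto f(x)'$ is increasing and invariant. Moreover, $f(z \oplus v)'$ computes $z'$ and a path through every infinite $(z' \oplus v)$-computable binary tree. Applying Lemma \ref{lemma-trees} to this function, with $Y = z'$, gives $f(z \oplus w)' \ge_T z''$ for almost every $w$. Lemma \ref{lemma-jumps} and Theorem \ref{thm-cone} finish the proof as before.
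\end{proof}

\section{The Case of Borel Functions}

Some regularity assumption on $f$ is needed. With the Axiom of Choice, one can apply the low basis theorem separately to each Turing degree and obtain an invariant function which violates Theorem \ref{thm-main}(1). However, our use of determinacy is local, and for Borel functions no extra axiom is required.

\begin{theorem}[$\ZFC$]
Theorem \ref{thm-main} and Corollary \ref{cor-more} hold for all Borel functions $f$.
\end{theorem}

\begin{proof}
If $f$ is Borel, then each function $v \mapsto f(z \oplus v)$ is Borel, and hence measurable. Each set to which we applied Theorem \ref{thm-cone} is defined by an arithmetic property of $x$ and $f(x)$, so it is also Borel. For Borel sets, Theorem \ref{thm-cone} follows from Borel determinacy \cite{martin75}.
\end{proof}

If we only want to rule out a function which works at every real, even Borel determinacy is unnecessary.

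\begin{theorem}[$\ZFC$]
\label{thm-measurable}
Let $f$ be increasing, Turing invariant and Lebesgue measurable.
\begin{enumerate}[(1)]
\item Suppose that for almost every $x$, $f(x)$ computes a path through every infinite $x$-computable binary tree, or a monotone set for every $x$-computable linear order on $\omega$. Then $f(x) \ge_T x'$ for almost every $x$.
\item Let $n \ge 2$. Suppose that for almost every $x$, $f(x)$ computes a homogeneous set for every $x$-computable $c \colon [\omega]^n \to 2$. Then $f(x) \ge_T x^{(n)}$ for almost every $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proofs of Lemmas \ref{lemma-continuous}, \ref{lemma-trees} and \ref{lemma-orders} use only that $F$ is measurable and Turing invariant and that $F(v) \ge_T v$. So they apply with $F = f$. In (1), the zero-one law shows that one of the two alternatives holds almost everywhere. The proof of \eqref{eq-typical}, with $z$ computable, now gives $f(x) \ge_T 0^{(n)}$ for almost every $x$, where $n = 1$ in case (1). By Lemma \ref{lemma-jumps}, $f(x) \ge_T 0^{(n)} \oplus x \equiv_T x^{(n)}$ for almost every $x$.
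\end{proof}

In particular, no measurable invariant function assigns to each $x$ a PA degree over $x$ which is low over $x$, or even one which fails to compute $x'$.

\end{document}
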